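\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{wigner}{Wigner's theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{Isometries of Grassmann spaces by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geh\'er and \v Semrl determined the surjective isometries, in the gap metric, of the space of rank $n$ projections on a real or complex Hilbert space. We give a short proof of their theorem in full generality. The maximal sets of pairwise adjacent projections, with the Hausdorff distance, form an isometric copy of the space of projections of rank $n-1$ or $n+1$. Hence an isometry in rank $n$ induces one in rank $n-1$, and induction leads to Wigner's theorem. No other preserver theorem is used, and one argument covers both fields and all dimensions, including the exceptional dimension $2n$.
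\end{abstract}

\section{Introduction and statement of the main results}

A metric often determines the algebraic structure from which it was built. For real normed spaces this is the content of the Mazur--Ulam theorem. Among non-linear spaces, the basic example is the space of pure states of a quantum system.

Let $H$ be a real or complex Hilbert space of dimension at least two, not necessarily separable. The Grassmann space $P_n(H)$ consists of the orthogonal projections of rank $n$ on $H$, and it carries the gap metric $\|P-Q\|$ given by the operator norm. By a \emph{symmetry} of $H$ we mean a unitary or antiunitary operator if $H$ is complex, and an orthogonal operator if $H$ is real. On $P_1(H)$ we have $\|P-Q\|^2=1-\tr PQ$, so the classical description of the maps preserving the transition probability $\tr PQ$ can be stated as follows (see \cite{Geh,Ratz} for elementary proofs).

\begin{wigner}
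Every surjective isometry of $P_1(H)$ has the form $P\mapsto UPU^*$ for a symmetry $U$ of $H$.
\end{wigner}

In higher rank, Moln\'ar \cite{Mol} described the maps which preserve all principal angles. The gap metric records only the largest of these angles. Its surjective isometries were found by Botelho, Jamison and Moln\'ar \cite{BJM} for complex $H$ with $\dim H\ge 4n$, and by Geh\'er and \v Semrl \cite{GS} in general. The purpose of this note is to give a simpler proof of the latter result.

\begin{theorem}[Geh\'er and \v Semrl]\label{main}
Let $H$ be a real or complex Hilbert space, let $n$ be an integer with $1\le n<\dim H$, and let $\phi\colon P_n(H)\to P_n(H)$ be an isometry. If $\dim H=\infty$, suppose also that $\phi$ is surjective. Then there is a symmetry $U$ of $H$ such that either
\begin{equation}\label{regular}
\phi(P)=UPU^*\qquad(P\in P_n(H)),
\end{equation}
or $\dim H=2n$ and
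\begin{equation}\label{exceptional}
\phi(P)=U(I-P)U^*\qquad(P\in P_n(H)).
\end{equation}
\end{theorem}

The earlier proofs known to us first recover orthogonality from the metric. In \cite{GS} this is done by deciding when a set of midpoints is a compact manifold, with the help of the two projections theorem and invariance of domain. The proof then branches according to $\dim H$ and invokes theorems of Gy\H ory and \v Semrl \cite{Gyo,Sem}, Chow \cite{Chow}, Uhlhorn \cite{Uhl}, and Blunck and Havlicek \cite{BH}. A second method, developed in \cite{GS2} for infinite rank but also valid in finite rank, rests on uniqueness of geodesics. Mori \cite{Mori} extended it to von Neumann algebras, using theorems of Hatori--Moln\'ar and Dye. Recently Plevnik and Rani \cite{PR} removed the surjectivity assumption for complex $H$; their proof uses Theorem~\ref{main} for $\dim H=2n$.

Our proof uses only linear algebra, elementary metric topology and Wigner's theorem. Pairs at distance one determine adjacency (Lemma~\ref{adjacent}). The maximal sets of pairwise adjacent projections are indexed by the projections of rank $n\pm1$ (Lemma~\ref{cliques}), and the Hausdorff distance between two such sets is the gap between their indices (Lemma~\ref{hausdorff}). Thus $\phi$ induces an isometry defined on $P_{n-1}(H)$, and we can argue by induction.

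Two of these ingredients are borrowed. Lemma~\ref{adjacent} adapts the characterization of adjacency by complementarity due to Blunck and Havlicek \cite[Theorem 3.2]{BH}, and its proof is a shortened form of theirs. Their work enters \cite{GS} only for $\dim H=2n$, after orthogonality has been recovered, whereas here their criterion is applied directly to the metric in every dimension. Lemma~\ref{cliques} and the idea of using it to lower the rank come from the classical proof of Chow's theorem; see \cite{Chow,Pan}. What we add is that this descent preserves the metric, so that semilinear maps and the fundamental theorem of projective geometry are not needed. Distances related to the one in Lemma~\ref{hausdorff} have been studied for other purposes in \cite{Man,YL}.

For the induction it is convenient to allow different ranks in the domain and the range. Call a transformation of the set of all projections on $H$ \emph{standard} if it is $P\mapsto UPU^*$ or $P\mapsto U(I-P)U^*$ for some symmetry $U$.

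\begin{theorem}\label{tworanks}
Let $n,m$ be positive integers less than $\dim H$. Every surjective isometry $\phi\colon P_n(H)\to P_m(H)$ is the restriction of a standard map.
\end{theorem}

Section 2 contains four lemmas, all proved in full. The two theorems are deduced in Section 3.

\section{Preliminary results}

All projections are orthogonal. We write $P\le Q$ if $\Image P\subset\Image Q$, and we call $P$ and $Q$ \emph{comparable} if $P\le Q$ or $Q\le P$. Any two projections satisfy $\|P-Q\|\le1$. Equality holds if they have different finite ranks, since the image of the one with larger rank then contains a non-zero vector in the kernel of the other. For equal ranks we recall the following well-known facts.

\begin{lemma}\label{gap}
The space $P_n(H)$ is connected. For $P,Q\in P_n(H)$ we have
\begin{equation}\label{onesided}
\|P-Q\|=\|(I-Q)P\|=\max\{\|x-Qx\| : x\in\Image P,\ \|x\|=1\}.
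\end{equation}
In particular, $\|P-Q\|=1$ if and only if $\Image P\cap\Ker Q\ne\{0\}$.
\end{lemma}

\begin{proof}
The singular value decomposition of $Q\colon\Image P\to\Image Q$ gives orthonormal bases $(x_i)$ of $\Image P$ and $(y_i)$ of $\Image Q$ with $\langle x_i,y_j\rangle=s_i\delta_{ij}$ and $s_i\ge0$. For each $t\in[0,1]$ the $n$ vectors $(1-t)x_i+ty_i$ are non-zero and pairwise orthogonal. The projections onto their spans form a path from $P$ to $Q$.

The operator $P-Q$ maps $\Image P$ into $\Ker Q$ and $\Ker P$ into $\Image Q$. Its norm is therefore the larger of $\|(I-Q)P\|$ and $\|Q(I-P)\|=\|(I-P)Q\|$. Since $Qx_i=s_iy_i$ and $Py_i=s_ix_i$, both numbers equal $(1-\min_i s_i^2)^{1/2}$.
\end{proof}

Projections $P,Q\in P_n(H)$ are \emph{adjacent} if $\dim(\Image P\cap\Image Q)=n-1$, or equivalently, if $\dim(\Image P+\Image Q)=n+1$. The next lemma expresses this relation through the metric.

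\begin{lemma}\label{adjacent}
Distinct $P,Q\in P_n(H)$ are adjacent if and only if there is $R\in P_n(H)\setminus\{P,Q\}$ such that
\begin{equation}\label{criterion}
\|P-T\|=\|Q-T\|=1\ \Longrightarrow\ \|R-T\|=1\qquad(T\in P_n(H)).
\end{equation}
\end{lemma}

\begin{proof}
Write $X,Y,Z$ for the images of $P,Q,R$. By Lemma~\ref{gap}, condition \eqref{criterion} says that if $\Ker T$ meets both $X$ and $Y$ non-trivially, then it also meets $Z$ non-trivially.

Suppose that $P$ and $Q$ are adjacent. Take any $n$-dimensional $Z\ne X,Y$ with $X\cap Y\subset Z\subset X+Y$. Let $x\in X$ and $y\in Y$ be non-zero vectors of $\Ker T$. If they are linearly dependent, they lie in $X\cap Y\subset Z$. Otherwise their span meets the hyperplane $Z$ of $X+Y$ non-trivially. Thus \eqref{criterion} holds.

Conversely, suppose that $R\ne P,Q$ satisfies \eqref{criterion}. Take any $x\in X\setminus Z$ and $y\in Y\setminus Z$, and let $E$ be the projection onto $\linspan\{x,y\}$. We claim that $Z\cap\Image E\ne\{0\}$. If not, the projection $T$ onto $(I-E)Z$ has rank $n$ and satisfies $Tx=Ty=0$. But $Tz\ne0$ for every non-zero $z\in Z$, because $\langle z,(I-E)z\rangle=\|(I-E)z\|^2>0$. This contradicts \eqref{criterion}.

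So $Z$ contains a non-zero vector $\alpha x+\beta y$, and $\alpha\beta\ne0$ since $x,y\notin Z$. Hence
\[
Z+\linspan\{x\}=Z+\linspan\{y\}.
\]
As $x$ and $y$ were chosen independently, this $(n+1)$-dimensional space depends on neither of them. It therefore contains $X+Y$, and $P,Q$ are adjacent.
\end{proof}

For the rest of this section let $2\le n\le\dim H-2$. Put
\[
\cN_n=P_{n-1}(H)\cup P_{n+1}(H),
\]
and for $A\in\cN_n$ let
\[
\cC_n(A)=\{P\in P_n(H): P\text{ is comparable with }A\}.
\]
This set is traditionally called a star if $\rank A=n-1$, and a top if $\rank A=n+1$. The following identity is the key to the induction.

\begin{lemma}\label{hausdorff}
For all $A,B\in\cN_n$ we have
\[
\sup_{P\in\cC_n(A)}\ \inf_{Q\in\cC_n(B)}\|P-Q\|=\|A-B\|.
\]
\end{lemma}

\begin{proof}
Denote the left side by $h$. Throughout, $P$ stands for an element of $\cC_n(A)$ and $Q$ for an element of $\cC_n(B)$, and we use \eqref{onesided} freely.

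Let $A$ and $B$ have rank $n-1$. Given $P$, choose a rank one projection $E\le P$ with $BE=0$, and put $Q=B+E$. Then
\[
\|P-Q\|=\|(I-P)Q\|=\|(I-P)B\|\le\|(I-A)B\|=\|A-B\|,
\]
so $h\le\|A-B\|$. Now take a unit vector $x\in\Image B$ with $\|x-Ax\|=\|A-B\|$. As $\dim\Ker A\ge2$, there is a rank one projection $F$ with $AF=0$ and $Fx=0$. For $P=A+F$ and every $Q$ we get $(Q-P)x=x-Ax$, so $h\ge\|A-B\|$.

Let $A$ and $B$ have rank $n+1$. Given $P$, choose a rank one projection $E\le B$ with $PE=0$, and put $Q=B-E$. Then
\[
\|P-Q\|=\|(I-Q)P\|=\|(I-B)P\|\le\|(I-B)A\|=\|A-B\|.
\]
Now take a unit vector $x\in\Image A$ with $\|x-Bx\|=\|A-B\|$, and choose $P$ with $Px=x$. For every $Q$ we get $\|(P-Q)x\|=\|x-Qx\|\ge\|x-Bx\|$. Again $h=\|A-B\|$.

Finally, let the ranks differ, so that $\|A-B\|=1$. If $\rank B=n+1$, take a unit vector $x\in\Ker B$ and choose $P\ge A$ with $Px=x$. If $\rank B=n-1$, take a unit vector $x\in\Image B$ and choose $P\le A$ with $Px=0$. In both cases $\|(P-Q)x\|=1$ for every $Q$, so $h=1$.
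\end{proof}

A \emph{clique} is a set of projections of the same rank in which any two distinct members are adjacent.

\begin{lemma}\label{cliques}
The map $A\mapsto\cC_n(A)$ is a bijection from $\cN_n$ onto the set of maximal cliques in $P_n(H)$.
\end{lemma}

\begin{proof}
Each $\cC_n(A)$ is a clique, and $\cC_n(A)\subset\cC_n(B)$ forces $A=B$ by Lemma~\ref{hausdorff}. So it suffices to show that every clique lies in a star or a top. We identify projections with their images, and we may assume that the clique has two distinct members $X,Y$.

If all members are contained in $L=X+Y$, the clique lies in a top. Otherwise, let $Z$ be any member not contained in $L$, and $V$ any member contained in $L$. Then $\dim(Z\cap L)\le n-1=\dim(Z\cap V)$, so $Z\cap L=Z\cap V$. The choices $V=X$ and $V=Y$ show that this $(n-1)$-dimensional space is $X\cap Y$. Hence $X\cap Y$ is contained in every such $Z$ and every such $V$, and the clique lies in a star.
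\end{proof}

\section{Proofs of the main results}

Observe that the standard maps form a group. They preserve comparability, and they preserve the rank of the difference of two projections.

\begin{proof}[Proof of Theorem \ref{tworanks}]
We use induction on $n$, for all $m$ simultaneously. Since $\phi$ is a bijective isometry, Lemma~\ref{adjacent} shows that it preserves adjacency in both directions.

For $1\le k<\dim H$, the whole of $P_k(H)$ is a clique exactly when $k=1$ or $k=\dim H-1$. Indeed, for any other $k$ there are $k+2$ orthonormal vectors, and the first $k$ and the last $k$ of them span non-adjacent subspaces. Hence if one of $n,m$ equals $1$ or $\dim H-1$, so does the other. In that case, composing $\phi$ with $P\mapsto I-P$ on either side as needed, we obtain a surjective isometry of $P_1(H)$, and Wigner's theorem gives the result. This includes the case $n=1$.

Now let $2\le n,m\le\dim H-2$. The map $\phi$ induces a bijection between the maximal cliques of $P_n(H)$ and those of $P_m(H)$. By Lemma~\ref{cliques}, there is a bijection $\psi\colon\cN_n\to\cN_m$ such that
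\begin{equation}\label{psi}
\phi(\cC_n(A))=\cC_m(\psi(A))\qquad(A\in\cN_n).
\end{equation}
By Lemma~\ref{hausdorff}, $\psi$ is an isometry. The two Grassmann spaces making up $\cN_n$ are connected and at distance one from each other, so they are its connected components; the same is true of $\cN_m$. Thus $\psi$ maps $P_{n-1}(H)$ onto $P_{m-1}(H)$ or onto $P_{m+1}(H)$. By the induction hypothesis, $\psi$ agrees on $P_{n-1}(H)$ with a standard map $\Theta$.

Fix $P\in P_n(H)$ and put $R=\Theta^{-1}(\phi(P))$. Note that $R\ne0$, because $\phi(P)\ne0,I$. Let $A$ run over the projections of rank $n-1$ with $A\le P$. By \eqref{psi}, $\phi(P)$ and $\Theta(A)$ are comparable and their difference has rank one, so the same holds for $R$ and $A$. Hence $\rank R$ is $n-2$ or $n$. In the first case $\Image R$ lies in every hyperplane of $\Image P$, contrary to $R\ne0$. So $\rank R=n$ and $\Image R$ contains every hyperplane of $\Image P$. Since $n\ge2$, these hyperplanes span $\Image P$. Therefore $R=P$, that is, $\phi(P)=\Theta(P)$.
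\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\dim H<\infty$, then $P_n(H)$ is compact, and $\phi$ is surjective by a standard argument (\cite[Theorem 1.6.14]{BBI}; its use in this setting is also noted in \cite{PR}). Namely, given $P$ and $\varepsilon>0$, compactness provides $i<j$ with
\[
\|P-\phi^{j-i}(P)\|=\|\phi^i(P)-\phi^j(P)\|<\varepsilon .
\]
So the range of $\phi$ is dense, and being compact, it is all of $P_n(H)$.

Thus Theorem~\ref{tworanks} applies with $m=n$ in every dimension, and $\phi$ has the form \eqref{regular} or \eqref{exceptional}. In the latter case $I-P$ has rank $n$ for $P\in P_n(H)$, which means that $\dim H=2n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A. Blunck and H. Havlicek, On bijections that preserve complementarity of subspaces, \emph{Discrete Math.} 301 (2005), 46--56.

\bibitem{BJM} F. Botelho, J. Jamison and L. Moln\'ar, Surjective isometries on Grassmann spaces, \emph{J. Funct. Anal.} 265 (2013), 2226--2238.

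\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{Chow} W.-L. Chow, On the geometry of algebraic homogeneous spaces, \emph{Ann. of Math.} 50 (1949), 32--67.

\bibitem{Geh} Gy. P. Geh\'er, An elementary proof for the non-bijective version of Wigner's theorem, \emph{Phys. Lett. A} 378 (2014), 2054--2057.

\bibitem{GS} Gy. P. Geh\'er and P. \v Semrl, Isometries of Grassmann spaces, \emph{J. Funct. Anal.} 270 (2016), 1585--1601.

\bibitem{GS2} Gy. P. Geh\'er and P. \v Semrl, Isometries of Grassmann spaces, II, \emph{Adv. Math.} 332 (2018), 287--310.

\bibitem{Gyo} M. Gy\H ory, Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving orthogonality, \emph{Publ. Math. Debrecen} 65 (2004), 233--242.

\bibitem{Man} A. L. G. Mandolesi, Grassmann angles between real or complex subspaces, arXiv:1910.00147.

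\bibitem{Mol} L. Moln\'ar, Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving principal angles, \emph{Comm. Math. Phys.} 217 (2001), 409--421.

\bibitem{Mori} M. Mori, Isometries between projection lattices of von Neumann algebras, \emph{J. Funct. Anal.} 276 (2019), 3511--3528.

\bibitem{Pan} M. Pankov, \emph{Wigner-Type Theorems for Hilbert Grassmannians}, London Math. Soc. Lecture Note Ser. 460, Cambridge University Press, 2020.

\bibitem{PR} L. Plevnik and J. Rani, Schatten isometries of Grassmann spaces, arXiv:2611.19919.

\bibitem{Ratz} J. R\"atz, On Wigner's theorem: remarks, complements, comments, and corollaries, \emph{Aequationes Math.} 52 (1996), 1--9.

\bibitem{Sem} P. \v Semrl, Orthogonality preserving transformations on the set of $n$-dimensional subspaces of a Hilbert space, \emph{Illinois J. Math.} 48 (2004), 567--573.

\bibitem{Uhl} U. Uhlhorn, Representation of symmetry transformations in quantum mechanics, \emph{Ark. Fysik} 23 (1963), 307--340.

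\bibitem{YL} K. Ye and L.-H. Lim, Schubert varieties and distances between subspaces of different dimensions, \emph{SIAM J. Matrix Anal. Appl.} 37 (2016), 1176--1197.

\end{thebibliography}

\end{document}
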